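\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\hf}{\mathrm{hf}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\hfl}{h_{\mathrm{Fl}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short comparison of entropies]{Categorical and Floer-theoretic entropies: a short proof of the comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a compactly supported exact symplectic automorphism of a Weinstein manifold.
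S.~Lee recently proved that the Floer-theoretic entropy of $f$ is at most its categorical entropy.
We give a shorter proof, which consists of one estimate used twice: up to a bounded error, ranks of \emph{unwrapped} Floer cohomology are subadditive on the \emph{wrapped} Fukaya category.
The argument needs no stops, no K\"unneth theorem, and no functor on the Fukaya category of a product.
\end{abstract}

\maketitle

\section{Introduction}
\label{section introduction}

The return map of a Hamiltonian flow to a transverse section of an energy level preserves a symplectic form.
Questions about long-time behavior in mechanics therefore lead to questions about the iterates of a symplectic automorphism $f:W\to W$.
Floer theory offers two ways to measure how complicated these iterates must be.

One can look at periodic points.
The \emph{Floer-theoretic entropy} $\hfl(f)$, so named by Smith \cite{Smi12}, is the exponential growth rate of $\dim\HF_{\mathrm{fixed}}(f^n)$, the rank of fixed-point Floer homology.
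One can also look at Lagrangians.
If $W$ is Weinstein, its wrapped Fukaya category has a generator $G$, and we write $\delta(G,L)$ for the number of copies of $G$ needed to build $L$.
The \emph{categorical entropy} $\hcat(f)$, in the sense of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK14}, is the exponential growth rate of $\delta(G,f^nG)$.

For compactly supported $f$, each of the two is a lower bound for the topological entropy, by Kim--Kwon \cite{KK26} and Bae--Lee \cite{BL22} respectively.
Lee compared them with each other.

\begin{thm}[{Lee \cite[Theorem 1.1]{Lee26}}]
\label{thm main}
For every compactly supported exact symplectic automorphism $f$ of a finite type Weinstein manifold $W$,
\[\hfl(f)\leq\hcat(f).\]
\end{thm}

Lee's proof turns $\mathrm{id}\times f$, which is not compactly supported, into an auto-equivalence of a partially wrapped Fukaya category of $W^-\times W$ by deforming the Liouville form.
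It then removes the stop, controls the change of entropy by the localization theorem of \cite{BCJKL22}, and returns to $W$ through the K\"unneth theorem of \cite{GPS24}.
The present article replaces all of these steps by one inequality between ranks.
The only deep input we keep is generation by cocores, which is needed already to define $\hcat(f)$.

\begin{proof}[Proof sketch]
Let $\hf(L,K)$ be the rank of unwrapped Floer cohomology.
Suppose that Lagrangians $K_0,K_1,\dots$ coincide outside a compact set.
We show that
\begin{equation}
\label{eqn intro}
\hf(L,K_n)\leq\delta(G,L)\cdot\hf(G,K_n)+O(1)\qquad(n\to\infty).
\end{equation}
The reason is that the wrapped category is obtained by inverting continuation maps, and the cone of a continuation map is controlled by Reeb chords at infinity, which do not depend on $n$.

Let $g_n$ be $f^n$ followed by a small Reeb push-off, and put $a_n=\hf(G,g_nG)$.
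In $W^-\times W$, with $L$ the diagonal and $K_n$ the graph of $g_n$, inequality \eqref{eqn intro} gives $\dim\HF_{\mathrm{fixed}}(f^n)=O(a_n+1)$.
In $W$, with $L=f^NG$ and $K_n=g_n^{-1}G$, it gives
\[a_{n+N}\leq\delta(G,f^NG)\cdot a_n+O(1)\]
for each fixed $N$.
We let $n\to\infty$, and then $N\to\infty$.
\end{proof}

Several ingredients come from earlier work.
\begin{itemize}
\item As in \cite{Lee26}, we view fixed points as intersections of a graph with the diagonal, and bound Floer ranks by lengths of cone decompositions.
The first idea is Floer's \cite{Flo88}, and was adapted to Liouville domains in \cite[Theorem 2.6]{KK26}.
The second is in \cite{DHKK14}.
The folding of strips in Lemma \ref{lem folding} is standard; see \cite{WW10}.
\item That products of cocores generate the diagonal was used in \cite[Section 11]{CDGG24} to study the open-closed map.
\item Bae--Choa--Jeong--Karabas--Lee \cite{BCJKL22} showed, using stops and linking disks, that objects at infinity contribute nothing to the entropy of a compactly supported map.
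Our recursion for $a_n$ is a numerical counterpart of their localization theorem.
\item Lemma \ref{lem continuation} is a form of the familiar exact sequence for changing the slope of a Hamiltonian \cite{Vit99}.
Its categorical relative is the wrapping exact triangle of \cite{GPS24}.
\item Kikuta--Ouchi \cite{KO20} proved an algebraic analogue of Theorem \ref{thm main}, with Hochschild homology in place of fixed-point Floer homology, and asked how it relates to Floer-theoretic entropy.
\end{itemize}
What is new here is the estimate \eqref{eqn intro} and the deduction of the theorem from it.

\section{Setting, conventions, and preliminaries}
\label{section setting}

\subsection{Symplectic background}
\label{subsection background}
Our standing assumptions are those of \cite{Lee26}.
In particular, the wrapped Fukaya category of $W$ is nonzero, $2c_1(W)=0$, and $f$ is graded.
Gradings play no role in the estimates, since we only use total dimensions.
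We write the proof over $\mathbb{F}_2$, the field used in \cite{KK26}, on which \cite{Lee26} relies.
Other fields are discussed in Remark \ref{rmk signs}.

Let $(X,\lambda)$ be a Liouville manifold, with $\lambda=r\alpha$ on its end $[1,\infty)\times\partial_\infty X$.
All Lagrangians are exact, properly embedded, and cylindrical outside a compact set.
A disconnected one is regarded as the direct sum of its components.
If $L$ and $K$ are disjoint at infinity, their Floer cohomology is finite-dimensional, and we set
\[\hf(L,K):=\dim\HF(L,K).\]
This number is invariant under compactly supported Hamiltonian isotopies of either Lagrangian.
It is also unchanged if we apply to both an exact symplectomorphism that commutes with the Liouville flow at infinity.
It is symmetric in $L$ and $K$, because reversing strips transposes the differential.

For $b>0$, a \emph{$b$-wrapping} $L^b$ of $L$ is its image under the time-one flow of a Hamiltonian equal to $br+\mathrm{const}$ at infinity.
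For generic $b$ it has a \emph{continuation element} in $\HF(L^b,L)$ \cite[Definition 3.25]{GPS20}.
Multiplication by this element is the \emph{continuation map}
\[\HF(L,K)\to\HF(L^b,K),\]
which counts strips with one boundary on $K$ and the other on the moving Lagrangian \cite[Section 3.3]{GPS20}, \cite[Section 1]{OT20}.
Up to the invariance isomorphisms, it is unaffected by changing the Hamiltonian on a compact set.

We recall the definition of the wrapped Fukaya category $\cW(X)$ from \cite[Section 3]{GPS20}.
Take a countable set $I$ of Lagrangians representing all isotopy classes, and any contact form $\alpha$.
For $M\in I$, choose a generic sequence $M=M^{(0)},M^{(1)},\dots$ in which each term is a $b$-wrapping of the previous one, for some $b\geq1$.
The $M^{(i)}$, partially ordered by $i$, are the objects of a directed $A_\infty$-category $\cO$.
Its morphisms from a larger object to a smaller one are Floer complexes.
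Then $\cW(X)$ is the localization of $\cO$ at the continuation elements $M^{(i+1)}\to M^{(i)}$, and up to quasi-equivalence it is independent of the choices.
By \cite{Dri04,LO06}, its triangulated envelope is the Verdier quotient
\begin{equation}
\label{eqn quotient}
H^0\Tw\,\cW(X)=\cT/\cZ,
\end{equation}
where $\cT=H^0\Tw\,\cO$ and $\cZ$ is the thick subcategory generated by the cones of these continuation elements.

\begin{thm}[{\cite[Theorem 1.1]{CDGG24}, \cite[Theorem 1.13]{GPS24}}]
\label{thm generation}
If $X$ is a finite type Weinstein manifold whose Lagrangian cocores are properly embedded, then these cocores generate $\cW(X)$.
\end{thm}

Proper embeddedness holds after adding a generic compactly supported exact form to $\lambda$, which changes neither entropy.
We assume it for $W$, and let $G\subset W$ be the disjoint union of the Lagrangian cocores.

Let $W^-\times W$ carry the Liouville form $(-\lambda)\oplus\lambda$.
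Its Liouville flow is the product flow, so it is Weinstein for the sum of the two Morse functions.
Its zeros of critical index are the pairs of zeros of critical index, and unstable manifolds multiply.
Hence the union of its Lagrangian cocores is $G\times G$, which therefore generates $\cW(W^-\times W)$.
The diagonal $\Delta$ is exact and invariant under the Liouville flow, so it is an object of this category.

\subsection{Floer-theoretic entropy}
\label{subsection Floer entropy}
Let $\psi$ be the time-one flow of a Hamiltonian on $W$ equal to $\epsilon r$ at infinity.
Here $|\epsilon|>0$ is smaller than the length of every closed Reeb orbit and of every Reeb chord of $\partial_\infty G$.
The sign of $\epsilon$ is a convention that will not matter.
Put
\[g_n:=\psi\circ f^n.\]
The fixed points of $g_n$ form a compact set, and $g_nG$ is disjoint from $G$ at infinity.

Let $g$ be a compactly supported Hamiltonian perturbation of $g_n$ with nondegenerate fixed points.
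Then $\HF_{\mathrm{fixed}}(f^n)$ is the homology of the complex generated by the fixed points of $g$, whose differential counts maps $u:\mathbb{R}\times[0,1]\to W$ with
\begin{equation}
\label{eqn strips}
\partial_su+J_t\partial_tu=0,\qquad u(s,1)=g(u(s,0)).
\end{equation}
Here $J_t$ is a generic family of compatible almost complex structures, cylindrical at infinity, with $J_{t+1}=g_*J_t$.
This is the definition of \cite{Ulj17,KK26}, after the usual change of variables that removes the Hamiltonian term.

\begin{definition}
With $\log_+x=\log\max\{x,1\}$, the \emph{Floer-theoretic entropy} of $f$ is
\[\hfl(f):=\limsup_{n\to\infty}\tfrac1n\log_+\dim\HF_{\mathrm{fixed}}(f^n).\]
\end{definition}

\subsection{Categorical entropy}
\label{subsection categorical entropy}
For objects $A,E$ of a triangulated category, let $\delta(A,E)\in\mathbb{Z}_{\geq0}\cup\{\infty\}$ be the least $k$ such that $E$ is a direct summand of an object built from $0$ by $k$ successive cones with shifts of $A$.
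For Lagrangians in $X$, we always compute $\delta$ in $H^0\Tw\,\cW(X)$.

\begin{definition}
The \emph{categorical entropy} of $f$ is
\[\hcat(f):=\lim_{N\to\infty}\tfrac1N\log\delta(G,f^NG).\]
\end{definition}

The limit exists and is independent of the generator \cite{DHKK14}.
Counting the cocores one at a time, as in \cite{Lee26}, changes $\delta$ by a bounded factor and gives the same limit.
Since $\cW(W)\neq0$, we have $1\leq\delta(G,f^NG)<\infty$.

\section{Proof of Theorem \ref{thm main}}
\label{section proof}

Set $a_n:=\hf(G,g_nG)$.
The proof has three steps.
\begin{itemize}
\item (Section \ref{subsection first step}) We prove the estimate \eqref{eqn intro} in an arbitrary Liouville manifold.
\item (Section \ref{subsection second step}) We apply it in $W^-\times W$ to find a constant $D$ with
\begin{equation}
\label{eqn second step}
\dim\HF_{\mathrm{fixed}}(f^n)\leq D\,a_n+O(1).
\end{equation}
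\item (Section \ref{subsection third step}) We apply it in $W$ to show that
\begin{equation}
\label{eqn third step}
\limsup_{n\to\infty}\tfrac1n\log_+a_n\leq\hcat(f).
\end{equation}
\end{itemize}
The theorem follows at once from \eqref{eqn second step} and \eqref{eqn third step}.

\subsection{The first step}
\label{subsection first step}
Let $X$ be any Liouville manifold.

\begin{lem}
\label{lem continuation}
Let $L$ and a $b$-wrapping $L^b$ be disjoint from $K$ at infinity.
Suppose that there are $m$ Reeb chords of length less than $b$ from $\partial_\infty L$ to $\partial_\infty K$, all nondegenerate.
Then the dimensions of the kernel and cokernel of the continuation map $\HF(L,K)\to\HF(L^b,K)$ add up to at most $m$.
\end{lem}

\begin{proof}
We may assume that $L$ is transverse to $K$.
Take $R$ such that both are cylindrical and disjoint on $\{r\geq R\}$.
We may also assume that the wrapping is generated by a function $h(r)\geq0$ which vanishes on $\{r\leq R\}$, and is then strictly convex until its slope reaches $b$.
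Thus $L^b\cap K$ consists of $L\cap K$ and $m$ further transverse points, one for each chord.

The isotopy is stationary near $L\cap K$, so these points keep their actions.
Since $h\geq0$, the energy of a continuation strip is at most the action difference between its ends.
Order $L\cap K$ by action.
The block of the chain map $\CF(L,K)\to\CF(L^b,K)$ indexed by $L\cap K$ is then triangular.
Each diagonal entry counts only a constant strip, which is regular, so this block is invertible.
The chain map is therefore injective, with cokernel of dimension $m$.
The long exact sequence in cohomology gives the claim.
\end{proof}

\begin{prop}
\label{prop estimate}
Let $K_0,K_1,\dots$ be Lagrangians in $X$ that coincide outside one compact set.
Let $A$ and $L$ be Lagrangians disjoint from them at infinity, with $\delta(A,L)<\infty$.
Then there is a constant $c$ such that, for all $n$,
\[\hf(L,K_n)\leq\delta(A,L)\cdot\hf(A,K_n)+c.\]
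\end{prop}

\begin{proof}
Let $\Lambda$ be the common Legendrian boundary of the $K_n$.
After compactly supported perturbations, $A$ and $L$ are transverse to every $K_n$.
Construct $\cO$ from a set $I$ that contains the components of $A$ and $L$.
Only countably many conditions are involved, so generic choices of $I$, of the contact form and of the wrappings ensure the following.
Each object of $\cO$ is transverse to every $K_n$ and disjoint from $\Lambda$ at infinity, and its Reeb chords to $\Lambda$ are nondegenerate.

Adjoining $K_n$ to $\cO$ as a smallest object makes $\CF(-,K_n)$ an $\cO$-module.
Extend it to twisted complexes, and for $E\in\cT$ let $\rho_n(E)<\infty$ be the total dimension of its cohomology.
The function $\rho_n$ is invariant under shifts and additive on direct sums.
In an exact triangle, its value on any term is at most the sum of its values on the other two.
Hence the objects $E$ with $\sup_n\rho_n(E)<\infty$ form a thick subcategory of $\cT$.
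This subcategory contains the cone of every continuation element, because the number $m$ in Lemma \ref{lem continuation} depends on $K_n$ only through $\Lambda$.
So it contains $\cZ$.

Objects $E,E'$ that are isomorphic in $\cT/\cZ$ are joined by morphisms $E\leftarrow E''\to E'$ of $\cT$ with cones in $\cZ$.
Thus $\rho_n(E)=\rho_n(E')+O(1)$.
Every exact triangle of $\cT/\cZ$ is isomorphic to the image of one in $\cT$, so $\rho_n$ is subadditive on it up to $O(1)$.
By \eqref{eqn quotient}, some object $L\oplus E$ is built in $\cT/\cZ$ by $\delta(A,L)$ cones with shifts of $A$.
Adding up these finitely many errors, we obtain
\[\rho_n(L)\leq\rho_n(L\oplus E)\leq\delta(A,L)\cdot\rho_n(A)+O(1).\qedhere\]
\end{proof}

\subsection{The second step}
\label{subsection second step}
Let $X=W^-\times W$, and let $\Gamma_n=\{(x,g_n(x)):x\in W\}$.
These Lagrangians are exact, and outside one compact set they all equal the graph of $\psi$, which is cylindrical at infinity.
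By the choice of $\epsilon$, they are disjoint at infinity from $\Delta$ and from $G\times G$.

\begin{lem}
\label{lem folding}
For every $n$,
\[\dim\HF_{\mathrm{fixed}}(f^n)=\hf(\Delta,\Gamma_n)\qquad\text{and}\qquad a_n=\hf(G\times G,\Gamma_n).\]
\end{lem}

The first identity is \cite[Theorem 2.6]{KK26}.
We include a proof, since one formula gives both.

\begin{proof}
Perturb $g_n$, with compact support, to a map $g$ with nondegenerate fixed points and with $gG$ transverse to $G$.
Let $\Gamma$ be its graph.
The complexes on the left count $J_t$-holomorphic maps $u:\mathbb{R}\times[0,1]\to W$.
The boundary condition is that of \eqref{eqn strips} in the first case, and $u(s,0)\in G$, $u(s,1)\in gG$ in the second.
Define
\[v(s,t):=\big(g^{-1}u(s,1-t),\,u(s,t)\big),\qquad 0\leq t\leq\tfrac12.\]
This strip is holomorphic for $\widehat J_t=(-g^*J_{1-t})\oplus J_t$, and $v(s,\tfrac12)\in\Gamma$.
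The two boundary conditions on $u$ become $v(s,0)\in\Delta$ and $v(s,0)\in G\times G$ respectively.
Conversely, the two components of any such $v$ fit together to a map $u$, which is smooth by elliptic regularity.
The linearized problems correspond in the same way.
So the complexes agree, provided that $\widehat J$ is used on $X$.

The family $\widehat J$ is not cylindrical on $X$, but the usual confinement argument shows that this is harmless.
We claim that there is a compact set $U$ such that, for every compatible family $J'$ equal to $\widehat J$ on $U$, all $J'$-strips lie in the interior of $U$.
Applying this to $\widehat J$ and to a cylindrical $J'$ shows that they have the same strips, which finishes the proof.

To prove the claim, use the metric of $\widehat J_0$.
It is a product of metrics that are conical at infinity, so $X$, $\widehat J$ and the two boundary Lagrangians have bounded geometry.
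The two Lagrangians also diverge from each other at infinity.
Hence some compact set $B$ contains every path of length less than $1$ between them.
By exactness, all strips have energy at most a constant $E$ independent of $J'$.
Let $U$ be the closed $\ell$-neighborhood of $B$, and suppose that $s_1$ is the first $s$ for which the path $v(s,\cdot)$ meets $\partial U$.
For $s\leq s_1$, a path $v(s,\cdot)$ not contained in $B$ has $\int|\partial_tv|^2\,dt\geq1$.
So $v(s,\cdot)$ lies in $B$ for some $s\in[s_1-T,s_1]$, where $T$ is independent of $\ell$ and $J'$.

Now consider the graph of $v$ over $[s_1-T-1,s_1+1]\times[0,\tfrac12]$.
It is a holomorphic curve of area at most $E+T+1$.
Over $[s_1-T,s_1]$, it passes through points at each of the distances $1,2,\dots,\lfloor\ell\rfloor-1$ from $B$.
The monotonicity lemma \cite[Sections 4.3 and 4.7]{Sik94} says that, in bounded geometry, a holomorphic curve with Lagrangian boundary has area at least $\kappa\rho^2$ in a ball of small radius $\rho$ about any of its points, with $\kappa>0$ uniform.
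Disjoint balls about the points above thus contribute area growing linearly in $\ell$.
This is impossible for large $\ell$.
\end{proof}

Since $G\times G$ generates $\cW(X)$, the number $D:=\delta(G\times G,\Delta)$ is finite.
Proposition \ref{prop estimate}, with $A=G\times G$, $L=\Delta$ and $K_n=\Gamma_n$, gives
\[\hf(\Delta,\Gamma_n)\leq D\cdot\hf(G\times G,\Gamma_n)+O(1).\]
By Lemma \ref{lem folding}, this is \eqref{eqn second step}.

\subsection{The third step}
\label{subsection third step}
The Lagrangians $K_n:=g_n^{-1}G=f^{-n}\psi^{-1}G$ in $W$ coincide outside the support of $f$, and they are disjoint at infinity from every $f^NG$.
As $g_{n+N}=g_n\circ f^N$, invariance and symmetry of $\hf$ give
\[a_{n+N}=\hf(G,g_nf^NG)=\hf(f^NG,K_n)\qquad\text{for all }n,N\geq0.\]
Fix $N\geq1$ and put $\delta_N:=\delta(G,f^NG)\geq1$.
Proposition \ref{prop estimate}, with $A=G$ and $L=f^NG$, provides $c_N\geq0$ such that $a_{n+N}\leq\delta_N\,a_n+c_N$ for all $n$.
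By induction on $q$,
\begin{equation}
\label{eqn iteration}
a_{qN+j}\leq\delta_N^{\,q}\,(a_j+q\,c_N)\qquad\text{for }0\leq j<N.
\end{equation}
Therefore $\limsup_n\frac1n\log_+a_n\leq\frac1N\log\delta_N$.
The constant $c_N$ has disappeared, and letting $N\to\infty$ gives \eqref{eqn third step}.
This proves Theorem \ref{thm main}. \qed

\begin{remark}
\label{rmk signs}
Over a field of characteristic other than $2$, one fixes a background class $\beta\in H^2(W;\mathbb{Z}/2)$ preserved by $f$, and orients both Floer theories on $W$ with it.
One gives $W^-\times W$ the class $(\beta+w_2(W),\beta)$, for which $\Delta$ and $\Gamma_n$ are relatively spin.
The proof is then unchanged.
Signs matter only in Lemma \ref{lem folding}, where one uses the compatibility of folding with orientations \cite[Section 6.1]{WW15}.
\end{remark}

\section{The sharpness of the estimate in Proposition \ref{prop estimate}}
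\label{section sharpness}

Suppose that some power of $f$ acts on $\cW(W)$ as a shift, so that $\delta_N=1$ for some $N$.
Theorem \ref{thm main} then says that $\dim\HF_{\mathrm{fixed}}(f^n)$ grows subexponentially.
Inequalities \eqref{eqn second step} and \eqref{eqn iteration} give more: it grows at most linearly.

The constant $c$ in Proposition \ref{prop estimate} cannot be dropped.
Let $W=T^*S^1$, let $G$ be a fiber, and let $f$ be the Dehn twist along the zero section.
Then $fG$ is isotopic to $G$ through cylindrical Lagrangians, so $\delta_1=1$.
With $c=0$ we would get $a_{n+1}\leq a_n$.
However, $g_nG$ winds $n$ times around the cylinder, and $a_n=n+O(1)$.

\end{document}
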